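\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{A Minkowski theorem for families of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

We bound the size of the smallest jump of the Picard lattice in a complete family of complex K3 surfaces, and we construct families showing that the bound has the right order of magnitude. Let $S$ be a primitive Lorentzian sublattice of rank $\rho$ in $II_{3,19}$, and put
$$T=S^\perp,\qquad d=22-\rho,\qquad D=|\det S|=|\det T|.$$
A family of $S$-K3 surfaces is a smooth proper family $X\to B$ of K3 surfaces with a primitive embedding of the constant local system $S$ in the second cohomology, whose image consists of algebraic classes. It is called complete if $B$ is a smooth connected projective variety.

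\begin{theo}
Every complete non isotrivial family of $S$-K3 surfaces has a fiber whose Picard lattice contains a lattice $S_1\supset S$ of rank $\rho+1$ with
$$|\det S_1|\le 30\,D^{1-1/d}.$$
The exponent $1-1/d$ is best possible for every $\rho$ from $1$ to $19$.
\end{theo}

Call $S$ generic for the family if it is the Picard lattice of a very general fiber. After a finite \'etale base change every polarized family is a family of $S$-K3 surfaces with $S$ generic. So theorem 1.1 implies that a complete family of polarized K3 surfaces with constant Picard number is isotrivial. This is the central case of the main theorem of Borcherds, Katzarkov, Pantev and Shepherd-Barron \cite{BKPS}. The quantitative form of their result \cite[Theorem 1.5]{BKPS} is the bound $|\det S_1|\le 2D$. Theorem 1.1 saves a power of $D$, and is the stronger bound once $D>15^d$. For a polarization of degree $2n$ it replaces $4n$ by $30(2n)^{20/21}$.

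When $S$ is generic we can also count the jumps. Suppose that $B$ is a curve. Let $N(r)$ be the number of pairs $(b,S_1)$, where $b\in B$ and $S_1\supset S$ is a primitive sublattice of rank $\rho+1$ of $\mathrm{Pic}(X_b)$ with $|\det S_1|\le r^2D^{1-1/d}$. Each pair is weighted by the order of vanishing at $b$ of the period of a generator of $S_1/S$. We write $v_d$ for the volume of the unit ball of $\R^d$.

\begin{theo}
There is an absolute constant $C$ with the following property. Take any complete non isotrivial family of $S$-K3 surfaces over a curve, with $S$ generic and with Hodge bundle of degree $\ell$. Then for all $r\ge1$
$$\Bigl|\frac{N(r)}{\ell}-\frac{v_d}{2\zeta(d)}\,r^d\Bigr|\le Cr^{d-1}.$$
\end{theo}

The point is that $C$ depends neither on the family nor on $S$. Thus the asymptotic law takes effect at the scale $D^{1-1/d}$ in all families at once.

Since theorem 1.1 does not require $S$ to be generic, it can be iterated.

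\begin{theo}
If a complete family of $S$-K3 surfaces has $k$-dimensional image in the moduli space, then the Picard lattice of some fiber contains a lattice $S_k\supset S$ of rank $\rho+k$ with $|\det S_k|\le 30^kD^{1-k/d}$.
\end{theo}

We call the exponent $1-k/d$ best possible for a given $\rho$ if there are $c>0$ and such families, with $D$ arbitrarily large, in which every $S_k$ in every fiber has $|\det S_k|\ge cD^{1-k/d}$. The examples of section 3 give the following.

\begin{theo}
\begin{enumerate}
\item The exponent of theorem 1.3 is best possible if $k=1$ and $\rho\le19$, and also if $2\le k\le5$ and $\rho\le18-k$.
\item There is $c>0$ such that for every large $n$ there is a complete non isotrivial family with a primitive polarization $h$ of degree $2n$, in which every rank $2$ lattice of algebraic classes containing $h$ has $|\det|\ge cn^{20/21}$.
\item If $\rho\le 19$ and $\rho\notin\{1,2,3,5,9\}$, the exponent of theorem 1.1 is best possible even among families for which $S$ is generic.
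\item Every $S$ with $\rho\le16$ is generic for a complete non isotrivial family in which every $S_1$ has $|\det S_1|\ge D^{1-1/(d-4)}$.
\end{enumerate}
\end{theo}

If $S$ is required to be generic, we have not determined the exponent in the five ranks omitted from (3). It lies between $1-1/(d-4)$ and $1-1/d$, so between $16/17$ and $20/21$ when $\rho=1$. We do not claim that the constant $30$ is optimal, and we do not treat non projective K3 surfaces. Completeness cannot be dropped, because $N(r)$ is finite and the fibers that it counts can be deleted.

\medskip
\noindent{\bf Earlier work.}
Green (see \cite[Proposition 17.20]{V}) and Oguiso \cite{O} showed that the jumps are dense even in local families, and Maulik \cite{M} showed that they can be found in prescribed infinite sets of Noether--Lefschetz divisors. Tayou \cite{T} proved equidistribution and found the asymptotic number of jumps of a given norm. For a fixed complete family his error term is much finer than that of theorem 1.2, but it is not stated uniformly in the lattice. Barros, He and Kiefer \cite{BHK} express the Hodge class in degree $2n$ through Noether--Lefschetz divisors of discriminant at most $4n$, which is the range of \cite{BKPS}. We know of no earlier bound that saves a power of $D$. Debarre and Macr\`\i\ \cite{DM} constructed complete families of polarized K3 surfaces in all large degrees.

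Our summation formula is a form of the modularity theorem of Kudla and Millson \cite{KM} (see also Borcherds \cite{B}). We include a proof, which uses Kudla's Green function \cite{K} and passes from Gaussians to other test functions as in \cite{RV}. We apply it in the spirit of Siegel's proof of Minkowski's theorem and of the bounds of Cohn and Elkies \cite{CE}. The formula has the opposite sign to Poisson's, like the one that Cohn and Gon\c calves \cite{CG} obtain from the Eisenstein series $E_6$. The new step is to overcome this sign by using the fact that all multiples of an algebraic class are algebraic.

\section{Theta functions of families of K3 surfaces}

In this section we prove a summation formula for the classes that become algebraic along a complete curve, and deduce the upper bounds and theorem 1.2.

For the moment let $T$ be any integral lattice of signature $(2,d-2)$, with dual $T'$, and put $D=|\det T|$. A period is a line $\C\omega\subset T\otimes\C$ with $(\omega,\omega)=0$ and $(\omega,\bar\omega)>0$. A nonzero real vector $x$ orthogonal to a period has negative norm, and we then write $|x|^2=-(x,x)$.

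A period curve is a compact connected Riemann surface $B$ with an action of $\pi_1(B)$ on $T$ by isometries and a nonconstant equivariant holomorphic map $\omega$ from its universal cover to the space of periods. This forces $d\ge3$. Let $\ell$ be the degree of the Hodge bundle $\C\omega$. If $(x,\omega)$ is not identically zero, let $m_b(x)\ge0$ be its order of vanishing at $b$. Sums over $b$ run over one lift of each point of $B$. We will use repeatedly that $m_b(jx)=m_b(x)$ for $j\neq0$.

The lattices $L=D^{1/2d}\,T'$ and $L'=D^{-1/2d}\,T$ are dual to each other and have covolume $1$. Let $W$ be the real span of the vectors of $T$ that are orthogonal to all the periods of the curve. It is negative definite, so after replacing $B$ by a finite \'etale cover we may assume that the monodromy fixes $W$ pointwise. Put $V=W^\perp$ and $a=\dim V$, and write $x=x_V+x_W$. The lattice $M=L'\cap W$ has as its dual $M'$ the projection of $L$ to $W$.

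We use the dual groups
$$G=\R^a\times M',\qquad \hat G=\R^a\times W/M,$$
where $\R^a$ is Euclidean. The measure on $G$ is Lebesgue measure times the measure giving each point of $M'$ the mass $\mathrm{covol}(M')$. Fourier transforms have $2\pi$ in the exponent. Suppose that $g$ is a function on $G$ which is radial in the first variable, and that $x\in L$ is orthogonal to a period. Then $g(x)$ denotes the value of $g$ at a point whose first coordinate has length $|x_V|$ and whose second coordinate is $x_W$. We define $\hat g(\xi)$ for $\xi\in L'/M$ in the same way.

\begin{lemma}
We have $\ell>0$. If $g$ is smooth, compactly supported, and radial in the first variable, then
$$\sum_b\sum_{x\in L\setminus W}m_b(x)g(x)+\sum_b\sum_{0\ne\xi\in L'/M}m_b(\xi)\hat g(\xi)
=\ell\Bigl(\hat g(0)+\sum_{x\in L\cap W}g(x)\Bigr),$$
and the sums converge absolutely. The same holds with the roles of $L$ and $L'$ exchanged.
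\end{lemma}

{\bf Proof.} Take a local coordinate $z$ and a local holomorphic generator $\omega$, and put
$$\eta=\frac{1}{\sqrt{(\omega,\bar\omega)}}\Bigl(\frac{d\omega}{dz}-\frac{(d\omega/dz,\bar\omega)}{(\omega,\bar\omega)}\,\omega\Bigr),
\qquad dA=\frac{i}{2\pi}\,dz\wedge d\bar z.$$
The vector $\eta\in V\otimes\C$ is orthogonal to $\omega$ and $\bar\omega$, so $\|\eta\|^2=-(\eta,\bar\eta)\ge0$. With $dd^c=\frac{i}{2\pi}\partial\bar\partial$, the Chern form of the Hodge bundle is $-dd^c\log(\omega,\bar\omega)=\|\eta\|^2dA$. As the period map is nonconstant, $\ell>0$.

For $x\in V$ let $x_+$ be its projection to the positive plane of $\omega$, so that $(x_+,x_+)=2|(x,\omega)|^2/(\omega,\bar\omega)$. For $\tau$ with imaginary part $y>0$ the Kudla--Millson form is
$$\Phi_\tau(x)=\bigl(4\pi y|(x,\eta)|^2-\|\eta\|^2\bigr)\,e^{-\pi i\tau(x,x)-2\pi y(x_+,x_+)}\,dA.$$
In particular $\int_B\Phi_\tau(0)=-\ell$.

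Suppose that $(x,\omega)$ is not identically zero. Put $s=2\pi y(x_+,x_+)$ and $\beta(s)=\int_1^\infty e^{-st}dt/t$. Away from the zeros of $s$ we have
$$s\,|\partial_z\log s|^2=4\pi y|(x,\eta)|^2,\qquad \partial_z\partial_{\bar z}\log s=\|\eta\|^2.$$
The first two derivatives of $\beta$ with respect to $\log s$ are $-e^{-s}$ and $se^{-s}$, and $\beta(s)+\log s$ is smooth at $0$. So the Poincar\'e--Lelong formula gives
$$dd^c\beta(s)+[\mathrm{div}(x,\omega)]=e^{\pi i\tau(x,x)}\Phi_\tau(x)$$
on the universal cover.

Sum this over a monodromy orbit $O\neq\{0\}$ in the projection of $L$ or $L'$ to $V$. The sums converge locally uniformly with all derivatives once finitely many terms are removed, because $(x,x)$ is constant on $O$ and $2(x_+,x_+)-(x,x)$ is positive definite. They descend to $B$, and Stokes' theorem gives
\begin{equation}\label{orbit}
\int_B\sum_{x\in O}\Phi_\tau(x)=\sum_b\sum_{x\in O}m_b(x)e^{\pi i\tau|x|^2}.
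\end{equation}
We may sum (\ref{orbit}) over orbits, since $\Phi_\tau$ is a Schwartz function of $x$, uniformly on a compact fundamental domain. Taking $\tau=iy$ and estimating the left side term by term, we get
\begin{equation}\label{growth}
\sum_b\sum_{0\ne\xi\in L'/M}m_b(\xi)e^{-\pi y|\xi_V|^2}=O(y^{-a/2})\qquad(y\to0).
\end{equation}

The Fourier transform of $\Phi_\tau$ on $V$ is $-(\tau/i)^{-a/2}\Phi_{-1/\tau}$. To see this, split $\eta$ into its real and imaginary parts and treat each in orthonormal coordinates. The transform of $(4\pi yt^2-1)e^{\pi i\tau t^2}$ is $(\tau/i)^{-1/2}\,\bar\tau/\tau$ times the same function formed with $-1/\tau$. The other $a-3$ negative directions each contribute $(\tau/i)^{-1/2}$, and the positive plane contributes $-i/\bar\tau$.

Fix $w\in M'$. The vectors $x_V$ with $x\in L$ and $x_W=w$ form a coset of $L\cap V$. This lattice has covolume $1/\mathrm{covol}(M')$, and its dual is the projection of $L'$ to $V$, which is isomorphic to $L'/M$. Poisson summation gives
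$$\sum_{x\in L,\ x_W=w}\Phi_\tau(x_V)=-\mathrm{covol}(M')\,(\tau/i)^{-a/2}\sum_{\xi\in L'/M}e^{2\pi i(w,\xi)}\,\Phi_{-1/\tau}(\xi_V).$$
Integrate over $B$ and use (\ref{orbit}). The result is the formula of the lemma for the function equal to the Gaussian $e^{\pi i\tau|\cdot|^2}$ on $\R^a\times\{w\}$ and to zero elsewhere.

Finally, a smooth compactly supported radial function on $\R^a$ has the form $f(|\cdot|^2)$ with $f\in C_c^\infty(\R)$. By Fourier inversion for $f(s)e^{\pi s}$, it is an integral of the Gaussians with $\tau=u+i$ against a Schwartz function of $u\in\R$. By (\ref{growth}) the corresponding sums of absolute values grow at most polynomially in $u$, so we may integrate the formula. The argument is symmetric in $L$ and $L'$. This proves lemma 2.1.

\medskip
To find a short vector we want the right side of the formula to be positive and the sum over $\xi$ to be at most $0$. We will have $\hat g(0)>0$, so very short vectors $\xi$ give positive terms. The next lemma cancels these terms against those of their multiples.

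\begin{lemma}
Suppose that the Fourier coefficients $\Psi(j)$, $j\in\Z$, of a probability measure on the circle are nonnegative and summable. Then
$$\sum_{j\ne0}\Psi(j)\bigl(\Psi(j)-0.9\bigr)\le0.$$
\end{lemma}

{\bf Proof.} The set $A=\{j:\Psi(j)\ge0.76\}$ is finite and contains $0$. The characters of the circle are unit vectors in $L^2$ of the measure, with inner products $\Psi(i-j)$. The triangle inequality for angles therefore gives $\Psi\ge2(0.76)^2-1>0.15$ on $A+A$. As $|A+A|\ge2|A|-1$, there are at least $|A|-1$ nonzero integers $j$ with $0.15<\Psi(j)<0.76$. Each contributes at most $-0.1$ to the sum. The $|A|-1$ nonzero elements of $A$ each contribute at most $0.1$, and the remaining terms are at most $0$. This proves lemma 2.2.

\begin{theo}
For every period curve there is a nonzero $t\in T'$, orthogonal to one of its periods, with
$$-(t,t)\le16\,(9/v_d)^{2/d}\,D^{-1/d}.$$
\end{theo}

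{\bf Proof.} The norms of $T'$ form a discrete set. So it is enough to show that if $v_dR^d>9$, then some nonzero $x\in L$ is orthogonal to a period of the curve and has $|x|\le4R$.

Choose a smooth radial function $\psi\ge0$ on the $d$-dimensional Euclidean space $\R^a\times W$, supported in the ball of radius $R$, with $(\int\psi)^2>9\int\psi^2$. A close approximation to the characteristic function of the ball will do. Let $\phi$ be the restriction of $c\,\psi*\psi$ to $G$, with $c>0$ chosen so that $\int_G\phi=1$. By Poisson summation on $W$,
$$\hat\phi(\xi)=c\sum_{\kappa\in M}\hat\psi(\xi+\kappa)^2\ge0.$$
Taking $\xi=0$ gives $c(\int\psi)^2\le1$, so $\phi(0)=c\int\psi^2<1/9$.

Put $g=\phi*\phi-0.9\,\phi$, the convolution now being on $G$. This is radial in the first variable and supported in the ball of radius $4R$. Moreover
$$\hat g=\hat\phi\,(\hat\phi-0.9),\qquad \hat g(0)=0.1,\qquad g(0)>-0.1.$$
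For each primitive $\xi\in L'/M$ orthogonal to a period, lemma 2.2 applies to $\Psi(j)=\hat\phi(j\xi)$, which is summable because $|\xi_V|>0$. It gives $\sum_{j\ne0}\hat g(j\xi)\le0$. Since $m_b(j\xi)=m_b(\xi)$, the second sum in lemma 2.1 is at most $0$.

If there were no vector $x$ as required, the first sum would vanish and the right side would be $\ell(\hat g(0)+g(0))>0$. This contradiction proves theorem 2.3.

\medskip
{\bf Remark.} There is no upper bound on $d$ in theorem 2.3, and it applies equally to complete non isotrivial families of polarized abelian surfaces or hyperk\"ahler manifolds. Let $T$ be the generic transcendental lattice and take $t$ primitive in $T'$. Then the transcendental lattice of some fiber lies in $T\cap t^\perp$, which has rank $d-1$ and determinant of absolute value $|(t,t)|D\le16(9/v_d)^{2/d}D^{1-1/d}$.

\medskip
We return to K3 surfaces, with $T=S^\perp$. As $II_{3,19}$ is unimodular, projection identifies $II_{3,19}/S$ with $T'$. So the lattices $S_1\supset S$ of rank $\rho+1$ correspond to the pairs $\pm t$ of nonzero vectors of $T'$, and
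\begin{equation}\label{det}
|\det S_1|=|(t,t)|\,D.
\end{equation}
The lattice $S_1$ is primitive exactly when $t$ is, and it lies in the Picard lattice of a fiber exactly when $t$ is orthogonal to the period of that fiber. By the Torelli theorem a non isotrivial family has a nonconstant period map.

\medskip
{\bf Proof of theorem 1.2.} Here $W=0$, so $G=\R^d$. All implied constants in this proof depend only on $d$, and $3\le d\le21$. Let $\mu$ be the measure on $(0,\infty)$ with a mass $m_b(x)/\ell$ at $|x|$ for each $b$ and each nonzero $x\in L$. Let $\nu$ be the part of $\mu$ coming from primitive vectors, and define $\mu'$ like $\mu$ using $L'$. By (\ref{det}) we have $2N(r)=\ell\,\nu(0,r]$. Lemma 2.1 reads
\begin{equation}\label{sum}
\mu(g)+\mu'(\hat g)=g(0)+\hat g(0).
\end{equation}

Fix $g$ with $g\ge0$, $\hat g\ge0$, and $g\ge1$ on the unit ball. Applying (\ref{sum}) to $g(x/r)$ gives $\mu(0,r]\ll1+r^d$. We also have $\mu(0,r]=\int\lfloor r/s\rfloor\,d\nu(s)$, and $\lfloor r/s\rfloor\le2r\lfloor1/s\rfloor$ for $s\le1$. Hence
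\begin{equation}\label{small}
\int_{s\le1}\lfloor r/s\rfloor\,d\nu(s)\le 2r\,\mu(0,1]\ll r\qquad(r>0).
\end{equation}
Therefore $\mu(0,r]\ll r+r^d$ for all $r>0$. By symmetry the same bound holds for $\mu'$.

For $r\ge1$ let $g_r$ be the convolution of the characteristic function of the ball of radius $r$ with a fixed smooth radial probability density supported in the unit ball. The Fourier transform of the unit ball is $O((1+|\xi|)^{-(d+1)/2})$, and $d\ge3$, so
$$|\hat g_r(\xi)|\ll r^d(1+r|\xi|)^{-2}(1+|\xi|)^{-d}.$$
Cutting the range of $|\xi|$ at the points $2^j/r$ and using the bound on $\mu'$, we find
$$\mu'(|\hat g_r|)\ll r^d\sum_{j\ge0}4^{-j}\,2^j/r\ll r^{d-1}.$$
So $\mu(g_r)=v_dr^d+O(r^{d-1})$ by (\ref{sum}). For $r\ge2$ the characteristic function of the ball of radius $r$ lies between $g_{r-1}$ and $g_{r+1}$. Hence $\mu(0,r]=v_dr^d+O(r^{d-1})$, and this also holds for $1\le r\le2$ by the previous paragraph.

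Put $F(r)=\nu(1,r]$, which is $0$ for $r\le1$. By (\ref{small}), for $r\ge1$ we have
$$\sum_{j\ge1}F(r/j)=v_dr^d+O(r^{d-1}).$$
Since $\sum j^{1-d}$ converges, M\"obius inversion gives $F(r)=v_dr^d/\zeta(d)+O(r^{d-1})$. As $\nu(0,1]\ll1$, this proves theorem 1.2.

\medskip
{\bf Proof of the bounds in theorems 1.1 and 1.3.} The function $v_d(15/8)^{d/2}$ of $d$ is logarithmically concave, and its values at $d=3$ and $d=21$ are $10.7\ldots$ and $10.2\ldots$. It therefore exceeds $9$ between these points, and the constant in theorem 2.3 is less than $16\cdot15/8=30$. For theorem 1.1, restrict the family to the normalization of a curve in $B$ on which the period map is nonconstant, and apply theorem 2.3 and (\ref{det}).

For theorem 1.3 let $\cD_S$ be the space of periods orthogonal to $S$. Let $\Gamma_S$ be the group of isometries of $II_{3,19}$ that fix $S$ pointwise and are the identity modulo $3$. It is torsion free, and $\Gamma_S\backslash\cD_S$ is smooth and quasiprojective \cite{BB}. After a finite \'etale base change the family gives a complete irreducible subvariety $Z$ of this quotient, of dimension $k$. We prove the assertion for the periods of any such $Z$ by induction on $k$, the case $k=0$ being trivial.

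Theorem 2.3, applied to the normalization of a curve in $Z$, gives a vector $t$, which we may take primitive. The corresponding lattice has $|\det S_1|\le30D^{1-1/d}$. The map $\Gamma_{S_1}\backslash\cD_{S_1}\to\Gamma_S\backslash\cD_S$ is finite, and its image is a divisor meeting $Z$. So the inverse image of $Z$ is complete and has dimension at least $k-1$. By induction we find $S_k$ with
$$|\det S_k|\le30^{k-1}|\det S_1|^{(d-k)/(d-1)}\le30^kD^{1-k/d}.$$
This proves theorem 1.3.

\section{Some extremal families}

In this section we construct the families of theorem 1.4. Part (1) of that theorem includes the last assertion of theorem 1.1.

We use three results of Nikulin \cite[1.12.4, 1.12.3, 1.13.5]{N}.
\begin{itemize}
\item An even lattice of signature $(2,e-2)$ embeds primitively in $II_{3,19}$ if $e\le11$.
\item It also does so if its discriminant group has fewer than $22-e$ generators.
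\item An even indefinite lattice of rank $e$ whose discriminant group has at most $e-3$ generators has $II_{1,1}$ as an orthogonal summand.
\end{itemize}

We also use the following standard facts. The Baily--Borel boundary of $\Gamma_S\backslash\cD_S$ has dimension at most $1$, and it is empty if $T$ is anisotropic \cite{BB}. Let $h\in S$ be primitive of positive norm. Remove from $\Gamma_{\Z h}\backslash\cD_{\Z h}$ the periods orthogonal to a root (a vector of norm $-2$) of $h^\perp$. What remains is a fine moduli space of polarized K3 surfaces with level structure \cite[chapter 6]{H}. So a map $Z\to\Gamma_S\backslash\cD_S$ comes from a family of $S$-K3 surfaces polarized by $h$, provided that no root is orthogonal both to $h$ and to a period of $Z$.

For $3\le e\le11$ and $N\ge2$ put
$$T_{e,N}=(2N)^{\oplus2}\oplus(-6N)^{\oplus(e-2)}.$$
We embed it primitively in $II_{3,19}$ and write $P$ for its orthogonal complement. Then $|\det P|\asymp N^e$, the lattice $T_{e,N}$ has no roots, and the norms of its dual lie in $\frac1{6N}\Z$. For $e=3,4$ it is anisotropic, as one sees at the prime $3$. The next lemma is proved by a Minkowski--Hlawka count modulo a prime.

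\begin{lemma}
Let $e\le9$, let $n$ be large, and put $N=\lfloor n^{1/21}\rfloor$. There is a primitive $h\in P$ of norm $2n$ such that every nonzero vector $t$ in the projection of $P$ to $h^\perp$ has $-(t,t)\gg1/N$.
\end{lemma}

{\bf Proof.} Since $e\le(22-e)-3$, we can write $P=II_{1,1}\oplus Q(-1)$. Here $Q$ is even and positive definite of rank $m=20-e$, with $\det Q\asymp N^e$. We write $w^2$ for the norm in $Q$. Choose a prime $p$ between $N^{10}$ and $2N^{10}$ that does not divide $2n\det Q$. This excludes at most two primes in that range. There are at least $p^{m-1}/2$ classes $y\in Q/pQ$ with $y^2\equiv-2n\bmod p$.

Call such a class bad if it is a multiple modulo $pQ$ of some $w\in Q$ with $w^2\le\epsilon p^2/N$. Each $w$ accounts for at most two bad classes. The successive minima of $Q$ are at least $1$ and have product $O(N^{e/2})$. So for fixed $\epsilon$ and large $n$ they are all less than $(\epsilon p^2/N)^{1/2}$, and the number of vectors $w$ is
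$$\ll(\epsilon p^2/N)^{m/2}N^{-e/2}=\epsilon^{m/2}p^mN^{-10}\le2\epsilon^{m/2}p^{m-1},$$
with an absolute implied constant. For a small fixed $\epsilon$ some class is therefore not bad. Lift it to $y\in Q$, and note that $y\notin pQ$.

Let $u,u'$ be isotropic generators of $II_{1,1}$ with $(u,u')=1$, and put
$$h=pu+\frac{y^2+2n}{2p}\,u'+y.$$
This is a primitive vector of $P$ of norm $2n$. Let $x=\alpha u+\alpha'u'+z\in P$, where $z\in Q$, and let $t$ be its projection to $h^\perp$. Put $w=pz-\alpha y$. The vector $x'=x-(\alpha/p)h$ has the same projection, and it is the sum of $w/p$ and a multiple of $u'$. Hence
$$-(t,t)=\frac{w^2}{p^2}+\frac{(x',h)^2}{2n}.$$
If $w\notin pQ$, then $y$ is a multiple of $w$ modulo $pQ$, so the first term exceeds $\epsilon/N$. If $0\ne w\in pQ$, the first term is at least $2$. If $w=0$, then $p$ divides $\alpha$ and $x'$ is an integer multiple of $u'$. In that case either $t=0$ or the second term is at least $p^2/2n\gg1/N$. This proves lemma 3.1.

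\medskip
{\bf Example 3.1.} Take either $k=1$ and $e=3$, or $2\le k\le5$ and $e=k+4$, and let $n,N,h$ be as in lemma 3.1. The variety $\Gamma_P\backslash\cD_P$ contains a smooth connected projective subvariety $Z$ of dimension $k$. In the first case we take a component, and in the second we cut the Baily--Borel compactification of a component by two general very ample divisors.

The projection of $P$ to $h^\perp$ has rank $21-e$ and determinant of absolute value $|\det P|/2n\asymp N^{e-21}$. By lemma 3.1 and Mahler's criterion it has a basis whose Gram matrix is $-1/N$ times a matrix in a fixed compact set of positive definite matrices. The dual basis $\kappa_1,\dots,\kappa_{21-e}$ of $P'\cap h^\perp$ has Gram matrix $-N$ times such a matrix.

Given $1\le\rho\le22-e$, let $K$ be the lattice spanned by $\kappa_1,\dots,\kappa_{d-e}$, and put $S=P\cap K^\perp$. This is a primitive Lorentzian lattice of rank $\rho$ containing $h$. Since $K$ is primitive in $P'$, the projection of $P$ to $K\otimes\R$ is $K'$. Thus
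$$D=|\det P|\,|\det K|\asymp N^d,$$
and the nonzero vectors of $K'$ have norms of absolute value $\gg1/N$.

Suppose that a root is orthogonal to $h$ and to a period of $Z$. Its components in $T_{e,N}'$ and in $P'\cap h^\perp$ both have norm between $-2$ and $0$. For large $n$ this forces the second component to vanish, which is impossible as $T_{e,N}$ has no roots. So $Z$ carries a complete family of $S$-K3 surfaces polarized by $h$, with $k$-dimensional image in the moduli space.

Let $x\notin S$ be an algebraic class on a fiber. Its projection $t\in T'$ is the orthogonal sum of a vector of $T'_{e,N}$ and a vector of $K\otimes\R$, each of which is zero or of negative norm. If the first is nonzero, then $-(t,t)\ge1/(6N)$. Otherwise $x\in P$, and $t$ is a nonzero vector of $K'$. In both cases $-(t,t)\gg1/N\asymp D^{-1/d}$. Hermite's inequality for the projection of a lattice $S_k$ to $T'$ now gives $|\det S_k|\gg D^{1-k/d}$. This proves part (1) of theorem 1.4. For $\rho=1$ we have $S=\Z h$, which gives part (2).

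\medskip
{\bf Example 3.2.} We now make $S$ generic. Choose a primitive $h\in S$ of positive norm that is orthogonal to no vector of $S'$ with norm in $[-2,0)$. This is possible because these vectors define a locally finite set of hyperplanes in the positive cone. A root orthogonal to $h$ and to a period then lies in $T$. So we need lattices $T$ with $D$ arbitrarily large, and complete curves of periods, with three properties:
\begin{itemize}
\item no nonzero vector of $T$ is orthogonal to the whole curve;
\item no root of $T$ is orthogonal to a period of the curve;
\item every nonzero $t\in T'$ orthogonal to a period of the curve has $-(t,t)\gg D^{-1/d}$.
\end{itemize}

If $\rho\ge11$ take $T=T_{d,N}$. The boundary of $\Gamma_S\backslash\cD_S$ is empty or has codimension at least $2$. So there is a complete curve through a very general point, and it has all three properties.

For $\rho=10,8,7,6,4$ we use real multiplication (compare \cite{vG}). Write $d=mf$ with $(m,f)=(3,4),(7,2),(3,5),(4,4),(3,6)$ respectively, so that $3\le m<\rho$. Fix a totally real field $F$ of degree $f$, with ring of integers $\mathcal O$. Fix $\theta\in\mathcal O$ which is positive at one real place $\sigma$ and negative at the others, and let $q$ be the diagonal bilinear form $(2\theta,2\theta,-2,\dots,-2)$ on $\mathcal O^m$. Let $\delta$ be the absolute value of the determinant of $\mathrm{Tr}\,q$. By the Chebotarev theorem there are infinitely many primes $p\nmid \delta$ that are norms of totally positive elements $\alpha\in\mathcal O$. The form $\mathrm{Tr}(\alpha q)$ makes $\mathcal O^m$ an even lattice of signature $(2,d-2)$ and determinant $\pm\delta p^m$.

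Let $T$ be maximal among its even overlattices of index prime to $p$. Then $D\asymp p^m$, $T\subset\delta^{-1}\mathcal O^m$ and $T'\subset(\delta\alpha)^{-1}\mathcal O^m$. The $p$-part of $T'/T$ has at most $m$ generators. For any other prime $l$ the $l$-torsion of $T'/T$ is anisotropic, by maximality. The discriminant form is a quadratic form over $\mathbb F_l$ on this group if $l$ is odd, and on a subgroup of index at most $2$ if $l=2$. So the $l$-torsion has dimension at most $3$. Hence $T'/T$ has fewer than $\rho$ generators, and $T$ embeds primitively in $II_{3,19}$. Put $S=T^\perp$.

Consider the periods in the summand of $T\otimes\R$ belonging to $\sigma$, which has signature $(2,m-2)$. A subgroup of finite index in the isometry group of $(\mathcal O^m,q)$ lies in $\Gamma_S$. The quotient of this space of periods by that subgroup is projective, because $q$ is definite at the other places. Take a curve through a very general point of it. A nonzero vector of $T$ has nonzero component at $\sigma$, so the first property holds.

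If $0\neq x\in\mathcal O^m$ is orthogonal to one of these periods, then $-q(x,x)$ is a totally positive algebraic integer. The inequality of the arithmetic and geometric means gives $-\mathrm{Tr}(\alpha^{\pm1}q(x,x))\ge p^{\pm1/f}$. So a nonzero vector $t$ orthogonal to a period has $-(t,t)\ge\delta^{-2}p^{1/f}$ if $t\in T$, and $-(t,t)\ge\delta^{-2}p^{-1/f}\asymp D^{-1/d}$ if $t\in T'$. For large $p$ these are the other two properties. This proves part (3) of theorem 1.4.

\medskip
{\bf Example 3.3.} Let $S$ be any lattice with $\rho\le16$, so that $d\ge6$. We adapt Looijenga's method of contracting an arrangement \cite{L}. Put
$$\mathcal H=\{t\in T':\ 0<-(t,t)<D^{-1/(d-4)}\}.$$
The elements of $\mathcal H$ orthogonal to a given period span a space of dimension at most $d-5$. Otherwise, by Hadamard's inequality, $d-4$ independent ones would give an integral lattice $S_{d-4}\supset S$ with $0<|\det S_{d-4}|<1$.

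Let $\Gamma\subset\Gamma_S$ be the subgroup acting trivially on $T'/3DT'$. It has finitely many orbits on $\mathcal H$. Two distinct elements of one orbit are never orthogonal to the same period, since their difference would have norm in $(-4,0)$ and lie in $3DT'$. Choose $z\in\Gamma\backslash\cD_S$ with Picard lattice $S$. Two general very ample divisors through $z$ on the Baily--Borel compactification meet in a complete subvariety $Z$ of $\Gamma\backslash\cD_S$, of dimension $d-4$. Let $Z^\circ$ be the complement in $Z$ of the divisors $t^\perp$, $t\in\mathcal H$.

Choose an even $j>d$ for which the holomorphic automorphic forms of weight $j$ have no common zero on $Z$. For each orbit $O\subset\mathcal H$ the series $\sum_{t\in O}(t,\omega)^{-j}$ converges to a meromorphic automorphic form of weight $j$. All these forms together define a map $\Theta$ from $Z^\circ$ to a projective space.

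Take a point of $Z\setminus Z^\circ$, and let $t_1,\dots,t_s$ be the elements of $\mathcal H$ orthogonal to its period. Near this point the coordinates of $\Theta$ are bounded apart from the terms $(t_i,\omega)^{-j}$, which occur in distinct coordinates. These terms depend on at most $d-5$ linear functions of $\omega$, so the limits of $\Theta$ at the point lie in a projective variety of dimension at most $d-6$. Only finitely many such varieties occur, as $Z$ is compact. None contains $\Theta(z)$, because the holomorphic coordinates vanish on them. So a general linear subspace of codimension $d-5$ through $\Theta(z)$ misses them all. Its inverse image in $Z^\circ$ is compact and has positive dimension at $z$. Let $B$ be the normalization of a curve through $z$ in this inverse image.

Choose a primitive $h\in S$ of positive norm orthogonal to no root of $S$. Away from finitely many points, $B$ carries a family of $S$-K3 surfaces polarized by $h$, with trivial local monodromy around the missing points. By the theorem of Kulikov, Persson and Pinkham \cite[chapter 6]{H}, such a family extends to a smooth family after a finite base change. The lattice $S$ is generic for it, and no element of $\mathcal H$ is orthogonal to any of its periods. By (\ref{det}) every $S_1$ has $|\det S_1|\ge D^{1-1/(d-4)}$. This proves part (4), and completes the proofs of theorems 1.4 and 1.1.

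\end{document}
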